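\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\cl}{cl}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Search}{\textup{\textsc{Search}}}

\begin{document}

\title{When Greedy Fails, Branch:\\
Fault-Tolerant Matroid Bases without a Core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Fault-Tolerant Matroid Bases without a Core}
\institute{}
\maketitle

\begin{abstract}
In a rank-\(r\) matroid whose \(n\) elements have nonnegative costs and are marked safe or
vulnerable, we want a cheapest set that still spans when any \(k\) or fewer of its
vulnerable elements are lost. Kundu, Nandi, and Saurabh (2026) solved this problem in
\(2^{\Oh((r+k)^4)}n^{\Oh(1)}\) time in the independence-oracle model by compressing the
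ground set to a bounded core.

We give a short proof of their theorem, including its sharper running-time bound, that
uses no compression. A greedy pass replaces generic placeholders by actual elements.
Either it finds an optimum, or it exposes a flat that confines one element of an optimum
to a list of smaller rank. Branching on this flat gives the algorithm, which needs only
polynomial space.
\end{abstract}

\section{Introduction}\label{sec:introduction}

A network or a storage system that must outlive the loss of some components has to
contain spare ones, and the designer would like to pay as little as possible for them.
Many such requirements say that the remaining components span a matroid: the remaining
links connect a graph, or the remaining vectors generate a space. Without failures, the
greedy algorithm finds a cheapest spanning set. With a single failure, the problem is
already NP-hard~\cite{bfgm}.

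Bentert, Fomin, Golovach, and Morelle (ESA 2025)~\cite{bfgm} proved that finding a
smallest set that spans after any \(k\) deletions is fixed-parameter tractable (FPT) in
\(r+k\), where \(r\) is the rank. Answering their questions, Kundu, Nandi, and
Saurabh~\cite{kns} extended this to arbitrary costs and to instances in which only some
elements can fail. Both proofs construct a \emph{core}, a set of bounded size that
contains an optimum, and this construction is the main technical step of each. We show
that the step can be omitted.

\subsection{Our Results and Tools}\label{sec:results}

An instance of \textsc{Weighted Nonuniform Fault-Tolerant Basis} specifies a matroid \(M\)
of rank \(r\) on an \(n\)-element set \(E\), costs \(w:E\to\mathbb Z_{\ge0}\), an integer
\(k\ge0\), and a partition of \(E\) into a safe part \(S\) and a vulnerable part \(V\).
Call \(B\subseteq E\) \emph{feasible} if
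\[
  \rank(B\setminus F)=r
  \qquad\text{whenever }F\subseteq B\cap V\text{ and }|F|\le k.
\]
Such sets \(F\) are the \emph{allowed failures} of \(B\). We must return an
\emph{optimum}, that is, a cheapest feasible set, or determine that no set is feasible.
We reprove the main theorem of Kundu et al.~\cite[Theorem~1]{kns}, with the same running
time and with an added bound on space.

\begin{theorem}\label{thm:main}
Let \(r,k\ge1\) and \(b=(k+1)r\). Given an independence oracle for \(M\), a deterministic
algorithm solves \textup{\textsc{Weighted Nonuniform Fault-Tolerant Basis}} in polynomial
space and in time
\[
  2^{\Oh\bigl(b\log b+br\log\binom{r+k-1}{k}\bigr)}n^{\Oh(1)},
\]
and hence in time \(2^{\Oh((r+k)^4)}n^{\Oh(1)}\).
\end{theorem}

\smallskip\noindent\textbf{Overview of the branching method.}
Some optimum consists of \(s\le b\) elements \(x_1,\dots,x_s\), written in order of cost.
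For each position \(i\) we keep a list \(Q_i\subseteq E\) that should contain \(x_i\). We
first fill position \(i\) with a \emph{placeholder}, a new point in general position in
the span of \(Q_i\). The placeholders withstand failures at least as well as the optimum.
We then replace them, from left to right, by the cheapest available elements that lower
no rank that we need.

If \(x_i\) is an acceptable replacement at every position, the greedy choices cost no
more than the optimum, and we are done. Otherwise some \(x_i\) lies in a flat that is
spanned by entries of the current tuple and does not contain \(Q_i\). We guess this flat,
intersect \(Q_i\) with it, and start again. The rank of \(Q_i\) drops, so this happens at
most \(br\) times.

\smallskip\noindent\textbf{Comparison with the core construction.}
In~\cite{kns}, a replacement must avoid hyperplanes spanned by the \emph{unknown} optimum,
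so the core has to cope with every small family of hyperplanes at once. This calls for a
capacity on every flat, an invariant enforcing the capacities, a method for finding
saturated flats, and a counting argument that produces a
substitute~\cite[Lemma~5]{kns}. Repeated exchanges then move an optimum into the core.
Our flats are spanned by a tuple that the algorithm \emph{holds}, so it can list them, and
none of these steps is needed. In their place we use the textbook rank formula for adding
a point freely to a flat. We keep the bound \(b\) on the size of an optimum. We also count
flats, but only to match the exponent in~\cite{kns}.

\subsection{Related Work}\label{sec:related}

Wang and Dong~\cite{wd} adapt the flat capacities of~\cite{kns} to a problem with
additional quotas. The layer argument in our Lemma~\ref{lem:small} is due to Bentert et
al.~\cite{bfgm} and was carried over to the present model in~\cite{kns}.
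Lemma~\ref{lem:count} is a variant of the hyperplane count obtained by deletion and
contraction in~\cite{kns} and by the set-pairs method of Bollob\'as~\cite{bollobas}
in~\cite{wd}; our proof records the deletions and contractions as a binary word. Kundu et
al.\ also give separate algorithms for represented matroids, which we do not revisit.

Our tools have classical sources. Standing in for a flat by a point in general position
on it is a technique of Lov\'asz~\cite{lovasz}, closely tied to Rado's theorem on
independent transversals~\cite{rado}. Specializing generic objects one at a time while
preserving several ranks is familiar from simultaneous matrix completion~\cite{hkm}.
There, a large field guarantees that a good value exists. Here, a good element may be
absent or too expensive, and this is why we branch. Dimension serves as a measure of
progress in the covering algorithms of Langerman and Morin~\cite{lm}, and a recent
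preprint on submodular maximization~\cite{submod} bounds the size of a candidate set by a
tree of rank-decreasing intersections with flats.

\smallskip\noindent\textit{Organization.}
Section~\ref{sec:preliminaries} fixes notation and states the one result that we quote.
Section~\ref{sec:oracle} contains the whole proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:preliminaries}

We follow Oxley~\cite{oxley} for matroids, and write \([s]=\{1,\dots,s\}\). The closure
\(\cl(A)\) consists of the elements whose addition to \(A\) leaves its rank unchanged,
and the sets of this form are the flats. We abbreviate \(A\cup\{e\}\) to \(A+e\).

\smallskip\noindent\textbf{Cost order and tuples.}
After sorting, we identify \(E\) with \([n]\) so that \(w(1)\le\dots\le w(n)\). A tuple
\(X=(x_1,\dots,x_s)\) of elements of \(E\) is \emph{increasing} if \(x_1<\dots<x_s\). For
a set \(J\subseteq[s]\) of positions, put \(X_{-J}=\{x_j:j\in[s]\setminus J\}\).

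\smallskip\noindent\textbf{Adding a point freely.}
Let \(N\) be a matroid and \(Q\subseteq E(N)\). There is a matroid extending \(N\) by one
new element \(q\) in which
\begin{equation}\label{eq:free}
  \rank(A+q)=\min\{\rank(A)+1,\ \rank(A\cup Q)\}
  \qquad\text{for all }A\subseteq E(N).
\end{equation}
This is the principal extension of \(N\) on the flat \(\cl(Q)\); see~\cite{crapo}
and~\cite[Section~7.2]{oxley}. We say that \(q\) is \emph{added freely on \(Q\)}. For
vectors, one may think of \(q\) as a generic linear combination of the members of \(Q\).
Taking \(A=Q\) in~\eqref{eq:free} gives \(q\in\cl(Q)\), so the extension has the same
rank as \(N\). For \(x\in Q\), both terms of the minimum are at least \(\rank(A+x)\), so
\begin{equation}\label{eq:freer}
  \rank(A+q)\ge\rank(A+x)
  \qquad\text{for all }A\subseteq E(N)\text{ and }x\in Q.
\end{equation}

\smallskip\noindent\textbf{Computational conventions.}
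As in~\cite{kns}, an independence query or an arithmetic operation on costs counts as one
step. A rank in \(M\) is computed greedily with at most \(n\) queries. If \(r=0\) or
\(k=0\), a cheapest basis is an optimum and is found in polynomial time. Lowering \(k\) to
\(n\) when \(k>n\) changes no allowed failure. We therefore assume \(r\ge1\) and
\(1\le k\le n\).

\section{A branching algorithm for oracle matroids}\label{sec:oracle}

We first bound the size of an optimum and the number of flats on which we will branch.
We then describe the search, and finally apply it to safe and vulnerable elements.

\subsection{Small solutions and few flats}\label{sec:bounds}

\begin{lemma}\label{lem:small}
If a feasible set exists, then some optimum has at most \(b=(k+1)r\) elements.
\end{lemma}

\begin{proof}
Let \(B\) be an optimum with fewest elements, and suppose that \(|B|>b\). Remove \(k+1\)
layers from \(B\) in turn, each a maximal independent subset of what is left. Some
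\(x\in B\) is never removed, so every layer spans \(x\). An allowed failure \(F\) of
\(B'=B\setminus\{x\}\) misses some layer. Hence \(x\in\cl(B'\setminus F)\) and
\(\rank(B'\setminus F)=\rank(B\setminus F)=r\). Thus \(B'\) is feasible and costs no more
than \(B\), a contradiction.
\qed
\end{proof}

For a set \(R\) of elements of a matroid, let
\[
  \mathcal H(R)=\{\cl(R\setminus F):F\subseteq R,\ |F|\le k\}.
\]
The trivial bound \(|\mathcal H(R)|\le2^{|R|}\) would suffice for fixed-parameter
tractability. The following bound gives the running time in Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:count}
In any matroid of rank \(r\), we have \(|\mathcal H(R)|\le\tau:=\binom{r+k}{k}\).
\end{lemma}

\begin{proof}
Given \(F\), scan \(R\) in a fixed order, starting with \(I=\emptyset\). Skip the current
element \(e\) if \(e\in\cl(I)\). Otherwise write \(0\) if \(e\in F\), and write \(1\) and
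add \(e\) to \(I\) if \(e\notin F\). At the end \(I\) is a basis of \(R\setminus F\), and
we have written at most \(r\) ones and at most \(k\) zeros. Append symbols until there are
exactly \(r\) ones and \(k\) zeros. The resulting word determines
\(\cl(I)=\cl(R\setminus F)\), since we can repeat the scan without knowing \(F\) by
reading the next symbol whenever \(e\notin\cl(I)\). There are \(\tau\) such words.
\qed
\end{proof}

\subsection{Greedy search with placeholders}\label{sec:search}

The following procedure receives lists \(Q_1,\dots,Q_s\subseteq E\), which may overlap or
be empty. Every call starts afresh from \(M\), with its own placeholders \(q_i\) and its
own choices \(y_i\).

\medskip\noindent
\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\(\Search(Q_1,\dots,Q_s)\).
\begin{enumerate}
\item Extend \(M\) by \(q_1,\dots,q_s\), in this order, adding \(q_i\) freely on \(Q_i\).
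  Closures below are taken in this extension. Put \(y_0=0\).
\item For \(i=1,\dots,s\):
  \begin{enumerate}
  \item Let \(R_i=\{y_1,\dots,y_{i-1},q_{i+1},\dots,q_s\}\). An \emph{\(i\)-obstacle} is a
    flat \(H\in\mathcal H(R_i)\) with \(Q_i\nsubseteq H\).
  \item For every \(i\)-obstacle \(H\), call
    \(\Search(Q_1,\dots,Q_i\cap H,\dots,Q_s)\), changing only the \(i\)th list.
  \item Let \(y_i\) be the smallest element of \(Q_i\) that exceeds \(y_{i-1}\) and lies
    in no \(i\)-obstacle. If there is none, end this call.
  \end{enumerate}
\item Output \((y_1,\dots,y_s)\).
\end{enumerate}
\end{minipage}}
\medskip

If a flat \(H\) does not contain \(Q_i\), then \(\rank(Q_i\cap H)<\rank(Q_i)\), because
\(Q_i\cap H\) spans no element of \(Q_i\setminus H\). Thus \(\sum_i\rank(Q_i)\) decreases
with each recursive call, and the recursion tree has depth at most \(sr\). Every output
in this tree is an increasing tuple in \(Q_1\times\dots\times Q_s\). The next lemma says
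that the outputs are as good as all such tuples.

\begin{lemma}\label{lem:search}
Let \(X=(x_1,\dots,x_s)\in Q_1\times\dots\times Q_s\) be increasing. Some call in the
recursion tree of \(\Search(Q_1,\dots,Q_s)\) outputs a tuple \(Y=(y_1,\dots,y_s)\) such
that
\begin{enumerate}
\item[\textup{(i)}] \(y_i\le x_i\) for every \(i\in[s]\), and
\item[\textup{(ii)}] \(\rank(Y_{-J})\ge\rank(X_{-J})\) for every \(J\subseteq[s]\) with
  \(|J|\le k\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take a deepest call for which the product of the lists contains \(X\), and from now on
let \(Q_1,\dots,Q_s\) denote its lists. Whenever this call reaches iteration \(i\), the
element \(x_i\) lies in no \(i\)-obstacle, since otherwise Step~2(b) would make a deeper
call of the same kind.

Put \(x_0=0\). If \(y_{i-1}\le x_{i-1}\), then \(x_i>y_{i-1}\), so \(x_i\) is eligible in
Step~2(c). Hence \(y_i\) exists and \(y_i\le x_i\). By induction, the call outputs a tuple
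\(Y\) satisfying~(i).

For~(ii), fix \(J\) and pass through
\[
  (x_1,\dots,x_s)\ \longrightarrow\ (q_1,\dots,q_s)\ \longrightarrow\ (y_1,\dots,y_s),
\]
in each of the two rounds changing one entry at a time, from left to right. We claim that
no change lowers the rank of the set of entries at positions outside \(J\). Only a change
at a position \(i\notin J\) matters. Let \(A\) be the set of current entries at positions
outside \(J\cup\{i\}\).

In the first round, \(A\subseteq E\cup\{q_1,\dots,q_{i-1}\}\), so
\(\rank(A+q_i)\ge\rank(A+x_i)\) by~\eqref{eq:freer}.

In the second round, \(A\) is \(R_i\) with at most \(k\) elements removed, so
\(\cl(A)\in\mathcal H(R_i)\). If \(\cl(A)\) is an \(i\)-obstacle, then
\(y_i\notin\cl(A)\). If it is not, then \(q_i\in\cl(Q_i)\subseteq\cl(A)\). In both cases
\(\rank(A+y_i)\ge\rank(A+q_i)\).
\qed
\end{proof}

\subsection{Correctness and running time}\label{sec:analysis}

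It remains to guess the size of an optimum and which of its positions are vulnerable.

\begin{proof}[of Theorem~\ref{thm:main}]
Run \(\Search(Q_1,\dots,Q_s)\) for every \(s\in[b]\) and every choice of
\(Q_1,\dots,Q_s\in\{S,V\}\). Test the set of entries of each output against all its
allowed failures. Return a cheapest set that passes, or report infeasibility if none does.

\smallskip\noindent\textbf{Correctness.}
Only feasible sets are returned. If a feasible set exists, Lemma~\ref{lem:small} gives an
optimum that we can write as an increasing tuple \(X\) of length \(s\in[b]\). Consider the
run in which \(Q_i\) is the part, \(S\) or \(V\), containing \(x_i\), and let \(Y\) be the
output given by Lemma~\ref{lem:search}. Its entries are distinct, and by~(i) they cost no
more than those of \(X\). The two tuples are vulnerable in the same positions. So if an
allowed failure of \(Y\) occupies the positions \(J\), then these positions also form an
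allowed failure of \(X\), and~(ii) gives \(\rank(Y_{-J})\ge\rank(X_{-J})=r\). Thus \(Y\)
is an optimum.

\smallskip\noindent\textbf{Time and space.}
There are fewer than \(2^{b+1}\) runs. Each recursion tree has depth at most \(br\). The
extensions have rank \(r\), so by Lemma~\ref{lem:count} each call has at most \(b\tau\)
children.

Applying~\eqref{eq:free} recursively reduces a rank computation in an extension to at most
\(2^b\) rank computations in \(M\). To list \(\mathcal H(R_i)\) without repetition, go
through the at most \(2^b\) sets \(F\) in a fixed order, and skip \(F\) if a second pass
finds an earlier set giving the same flat. Hence a call, including the test of its output
but excluding its children, takes \(2^{\Oh(b)}n^{\Oh(1)}\) time and polynomial space. The
depth is polynomial in \(n\), so the total space is polynomial.

Since \(\tau\ge r+k\), we have \(b\le\tau^2\), and the total time is
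\[
  (b\tau)^{\Oh(br)}n^{\Oh(1)}=\tau^{\Oh(br)}n^{\Oh(1)}.
\]
If \(r=1\), then \(\tau=b\), and this is \(2^{\Oh(b\log b)}n^{\Oh(1)}\). If \(r\ge2\),
then \(t=\binom{r+k-1}{k}\ge k+1\), so \(\tau=(1+k/r)\,t\le t^2\), and the time is
\(2^{\Oh(br\log t)}n^{\Oh(1)}\). This proves the first bound. The second follows from
\(\tau\le2^{r+k}\) and \(br\le(r+k)^3\).
\qed
\end{proof}

\begin{remark}\label{rem:scenarios}
The same search recovers the result of~\cite{kns} that the problem with \(m\ge1\)
explicitly listed failure sets is FPT in \(r+m\) on oracle matroids. As observed there,
some optimum is a union of \(m\) bases, and the elements fall into at most \(2^m\) classes
according to the listed sets that contain them. Run \Search\ with \(k=mr\), for all
\(s\le mr\) and all choices of classes as initial lists. Each listed set deletes the same
positions from \(X\) and \(Y\), so Lemma~\ref{lem:search} again yields an optimum.
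\end{remark}

\section{Conclusion}\label{sec:conclusion}

Minimum-cost fault-tolerant spanning in oracle matroids can be solved by a greedy pass
inside a bounded search tree. The placeholders make the relevant flats visible to the
algorithm, and each branch lowers the rank of a list. Unlike the method of~\cite{kns}, the
search is not a preprocessing step: it goes directly to an optimum.

Our tree has depth \(\Oh(kr^2)\), and each position contributes up to \(\binom{r+k}{k}\)
branches. Can the number of branches be made polynomial in \(r+k\), at least on average
along a path? This would give a running time of \((r+k)^{\Oh(kr^2)}n^{\Oh(1)}\).

\begin{thebibliography}{11}

\bibitem{bfgm}
Bentert, M., Fomin, F.V., Golovach, P.A., Morelle, L.: Fault-tolerant matroid bases.
In: ESA 2025. Full version: arXiv:2506.22010

\bibitem{bollobas}
Bollob\'as, B.: On generalized graphs. Acta Math. Acad. Sci. Hungar. \textbf{16},
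447--452 (1965)

\bibitem{crapo}
Crapo, H.H.: Single-element extensions of matroids. J. Res. Nat. Bur. Standards
\textbf{69B}, 55--65 (1965)

\bibitem{hkm}
Harvey, N.J.A., Karger, D.R., Murota, K.: Deterministic network coding by matrix
completion. In: SODA 2005, pp. 489--498

\bibitem{kns}
Kundu, M., Nandi, S., Saurabh, S.: When elements fail: Weighted fault-tolerant matroid
bases. arXiv:2611.16333 (2026)

\bibitem{lm}
Langerman, S., Morin, P.: Covering things with things. Discrete Comput. Geom.
\textbf{33}, 717--729 (2005)

\bibitem{lovasz}
Lov\'asz, L.: Flats in matroids and geometric graphs. In: Combinatorial Surveys,
pp. 45--86. Academic Press (1977)

\bibitem{oxley}
Oxley, J.: Matroid Theory, 2nd edn. Oxford University Press (2011)

\bibitem{rado}
Rado, R.: A theorem on independence relations. Quart. J. Math. \textbf{13}, 83--89 (1942)

\bibitem{wd}
Wang, Q., Dong, D.: Algorithms for robust dedicated actuator placement.
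arXiv:2611.15205 (2026)

\bibitem{submod}
A \((1-1/e-\varepsilon)\) FPT approximation for submodular maximization over matroid
intersections, and applications. Preprint, arXiv:2612.42921

\end{thebibliography}

\end{document}
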